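\documentclass[10pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{algorithm,algpseudocode}
\usepackage[square,authoryear]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Op}{O_{\mathbb P}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
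\newcommand{\deq}{\coloneqq}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\title{\textbf{Spike Estimation from Heteroscedastic Noise\\ at the Sharp Threshold}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the estimation of the eigenvalues of a fixed rank signal from one observation, corrupted by Wigner type noise with an unknown variance profile $T$. Bao, Cheong, Li and Qiu showed by random splitting that incoherent spikes above $\sqrt{2\|T\|}$ can be estimated consistently. We lower this threshold to $\sqrt{\|T\|}$. The new threshold is sharp: for every positive block or continuous profile, no estimator is uniformly consistent below it, even if $T$ is known. Our estimator is a root of a Bethe Hessian built from the data. If the entries of the signal directions are at most $\mu_n$, its error is of order $n^{-1/2}+\mu_n^2$, against $n^{-1/2+\vartheta}+\mu_n$ for random splitting. For $\mu_n=o(n^{-1/4})$ we prove a central limit theorem and obtain confidence intervals that use no knowledge of $T$. One variant of the estimator is consistent for positive semidefinite signals without any incoherence, and another needs only $2+\varepsilon$ noise moments. We also estimate the correlation between two signals, and treat rectangular matrices, down to the same threshold.
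\end{abstract}

\section{Introduction}

Many problems of high dimensional statistics ask for the strength of a low rank structure hidden in a noisy matrix. We observe
\begin{equation}\label{eq:model}
 Y=X+S\in\R^{n\times n},\qquad S=UDU^\top=\sum_{k=1}^r d_ku_ku_k^\top ,
\end{equation}
where $r$ is fixed, the $u_k$ are deterministic and orthonormal, and $X$ is symmetric with independent centered entries on and above the diagonal. The variance profile $T=(t_{ij})$, $t_{ij}=\E X_{ij}^2=O(1/n)$, is unknown. The question is which spikes $d_k$ can be estimated from $Y$, and how accurately. Rectangular data will be a special case of \eqref{eq:model}. Throughout, we write
\[
 b_n\deq\sqrt{\|T\|},\qquad \mu_n\deq\max_{k\le r}\|u_k\|_\infty .
\]

For a constant profile, the spike is recovered by inverting the outlier map $d\mapsto d+b_n^2/d$ \citep{BGN,BGS}. For a general profile, the outliers of $Y$ are governed by a vector Dyson equation \citep{AEK} and depend on both $T$ and $U$. Data driven normalizations of such noise, aimed at detection and denoising, are developed by \citet{LK} and \citet{Landa26}. The leading bias of the outliers disappears if the noise is asymmetric \citep{CCF,CWC}, and one can make it so if two independent samples are available \citep{BCLL}.

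The closest work is that of \citet{BCLQ}. They produce asymmetry from a single sample by splitting its entries at random, following an idea of \citet{BCN}. They assume that $t_{ij}\asymp1/n$, that $\sqrt nX_{ij}$ has bounded moments of all orders, that $S\succeq0$, and that $\mu_n\to0$. Their main theorem estimates every spike with $d_k\ge\sqrt2\,b_n+\delta$, with error $\Op(n^{-1/2+\vartheta}+\mu_n)$ for any $\vartheta>0$. The factor $\sqrt2$ is the price of splitting. To our knowledge this is the best available result for dense noise with an unknown profile.

We do not split the data. For a symmetric matrix $A$, let $V(A)$ be the diagonal matrix with entries $V(A)_{ii}=\sum_jA_{ij}^2$. Our estimator is
\begin{equation}\label{eq:estimator}
 \wh d_k\deq\sup\big\{\theta>0:\lambda_k\big(Y-\theta^{-1}V(Y)\big)\ge\theta\big\}.
\end{equation}
Thus $1/\wh d_k$ is a point where $K_Y(z)$ is singular, with
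\[
 K_A(z)\deq I-zA+z^2V(A).
\]
The reason it works is that $u^\top K_X(z)^{-1}v\approx u^\top v$ for deterministic $u,v$ and $0\le z<1/b_n$, whatever the profile.

The matrix $K_A$ is a weighted form of the Bethe Hessian of \citet{SKZ}, which is tied to the non-backtracking matrix \citep{Krz}; see \citet{DM} for recent results on sparse block models. \citet{DCT} proposed to estimate a parameter of a sparse weighted graph by the point where its Bethe Hessian becomes singular. \citet{SM} proved that the non-backtracking outliers of a weighted inhomogeneous graph approximate the signal eigenvalues above the analogue of $b_n$. Their work therefore suggests the threshold, but their bounds are informative only for degrees $n^{o(1)}$ and do not cover \eqref{eq:model}. For dense noise, a related diagonal correction was proposed by \citet{PKK} and analyzed by \citet{MKK} and \citet{BCSV}. It takes a block profile and the signal strength as inputs.

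We prove four results.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item Every spike with $d_k\ge b_n+\delta$ is estimated with error $\Op(n^{-1/2}+\mu_n^2)$ (Theorem~\ref{thm:main}). We need $4+\varepsilon$ moments and no lower bound on the variances.
\item The threshold $b_n$ is sharp for each regular profile, even when that profile is known (Theorem~\ref{thm:lower}).
\item The estimator is asymptotically normal, and its bias and variance can be estimated from $Y$ (Theorem~\ref{thm:clt}).
\item For $S\succeq0$, incoherence can be dropped altogether (Theorem~\ref{thm:coherent}). For incoherent signals, $2+\varepsilon$ moments suffice (Theorem~\ref{thm:heavy}).
\end{enumerate}
We also extend the overlap and rectangular results of \citet{BCLQ} to the threshold $b_n$, with the rate in (i). Sharpness in (ii) is uniform over signal directions, and does not exclude that smaller spikes are estimable in particular directions. The term $n^{-1/2}$ in (i) is optimal. We do not claim this for the term $\mu_n^2$, or for the rate in Theorem~\ref{thm:coherent}.

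Our proofs use neither Hermitization nor a local law. We show that $K_X(z)$ is positive definite by the matrix concentration theory of \citet{BBV} and \citet{BV}. We then solve $K_X(z)g=u$, up to a residual of order $n^{-1/2}$, by a generating function of self-avoiding walks. Such walks were used as algorithms by \citet{Mas} and \citet{DHS}; here they enter only the analysis. The lower bound rests on a second moment computation as in \citet{PWBM} and \citet{DK}. What makes it match $b_n$ is the choice of a signal proportional to the profile itself, up to random signs.

We use the following notation. The constants $c,C>0$ do not depend on $n$. The symbol $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\|\cdot\|_s$ is the $\ell^s$ norm of a vector. Eigenvalues are ordered as $\lambda_1\ge\lambda_2\ge\cdots$, entrywise powers are written $A^{\circ k}$, and $\sup\varnothing=0$. An event holds \emph{with high probability} if its probability tends to one.

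Section~\ref{sec:wigner} states the results for symmetric matrices, and Section~\ref{sec:rect} those for rectangular matrices. The proofs are in Section~\ref{sec:proofs}, except for four auxiliary lemmas, which are proved in Appendix~\ref{app}.

\section{Symmetric Wigner Model}\label{sec:wigner}

\subsection{Bethe Hessian Estimator}

\begin{assumption}\label{asm}\leavevmode
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=11mm]
\item\label{A1} \textup{(Noise)} $X$ is real symmetric, the entries $X_{ij}$, $i\le j$, are independent and centered, and $\E|\sqrt nX_{ij}|^q\le C$ for a fixed $q>4$.
\item\label{A2} \textup{(Incoherence)} $\mu_n\to0$.
\item\label{A3} \textup{(Spikes)} The rank $r$ is fixed and $C\ge d_1\ge\dots\ge d_r\ge-C$.
\end{enumerate}
\end{assumption}

The spikes may coincide and may depend on $n$. We set $d_k=0$ for $k>r$. Negative spikes are estimated by applying the method to $-Y$. For a diagonal matrix $\Lambda$, define
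\[
 \theta_k(Y,\Lambda)\deq\sup\{\theta>0:\lambda_k(Y-\theta^{-1}\Lambda)\ge\theta\},
\]
so that $\wh d_k=\theta_k(Y,V(Y))$. If $\wh d_k>0$, it is a root of $\det(\theta^2I-\theta Y+V(Y))$ by continuity. This gives the following procedure.

\begin{algorithm}[htbp]
\caption{Spike estimation by the Bethe Hessian}\label{alg}
\begin{algorithmic}[1]
\Require A symmetric matrix $Y$.
\State Compute the positive real eigenvalues of $\begin{psmallmatrix}Y&-V(Y)\\ I&0\end{psmallmatrix}$.
\State Let $\wh d_k$ be the largest such eigenvalue $\theta$ with $\lambda_k(Y-\theta^{-1}V(Y))=\theta$, or $0$ if there is none.
\State Let $\wh x_k$ solve $K_Y(1/\wh d_k)x=0$ and $x^\top(I-\wh d_k^{\,-2}V(Y))x=1$, or be $0$ if this is not possible.
\State \textbf{Return} the $\wh d_k$, the $\wh x_k$, and $\wh b\deq\|Y^{\circ2}\|^{1/2}$.
\end{algorithmic}
\end{algorithm}

For $\kappa>0$ and estimates $\wt d=(\wt d_k)_{k\le n}$, define the loss and the error scale
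\[
 \cL_\kappa(\wt d\,)\deq\max_{k\le n}\big|\wt d_k\vee(b_n+\kappa)-d_k\vee(b_n+\kappa)\big|,
 \qquad \eta_n\deq n^{-1/2}+\mu_n^2 .
\]
A small loss means that the spikes above $b_n+\kappa$ are estimated well and that no spurious ones appear.

\begin{theorem}[Consistency of Algorithm~\ref{alg}]\label{thm:main}
Under Assumption~\ref{asm}, for every fixed $\kappa>0$,
\[
 \cL_\kappa(\wh d\,)=\Op(\eta_n),\qquad \wh b-b_n=\op(1).
\]
In particular, $\wh d_k-d_k=\Op(n^{-1/2}+\mu_n^2)$ whenever $d_k\ge b_n+\delta$ for a fixed $\delta>0$.
\end{theorem}

\begin{remark}
The number $r_+$ of supercritical spikes need not be known. Suppose that $d_{r_+}\ge b_n+\delta$ and $d_{r_++1}\le b_n$. For each $\kappa\in(0,\delta)$, the theorem applied with $\kappa/2$ gives $\#\{k:\wh d_k>\wh b+\kappa\}=r_+$ with high probability.
\end{remark}

Incoherence is used only to ensure that $V(Y)$ is close to $V(X)$. The rest of the argument is contained in the next proposition.

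\begin{proposition}[Phase transition]\label{prop:phase}
Assume \ref{A1} and \ref{A3}. Let $\Lambda$ be a random diagonal matrix with $\|\Lambda-V(X)\|=\Op(\epsilon_n)$, where $\epsilon_n\to0$. Then $\cL_\kappa(\theta(Y,\Lambda))=\Op(n^{-1/2}+\epsilon_n)$ for every fixed $\kappa>0$.
\end{proposition}

\subsection{Sharpness of the Threshold}

Given a partition of $\{1,\dots,n\}$, let $\bar T$ be obtained by averaging $T$ over each pair of classes.

\begin{definition}
A sequence of profiles is \emph{regular} if $c/n\le t_{ij}\le C/n$ and the following holds. For each $\epsilon>0$ there is $m$ such that, for all large $n$, some partition into classes of size at least $n/m$ satisfies $\|T-\bar T\|_F\le\epsilon$.
\end{definition}

For example, $t_{ij}=f(x_i,x_j)/n$ is regular if the $x_i$ are arbitrary points of a fixed compact metric space and $f$ is symmetric, continuous and positive. To see this, cut the space into small cells, and merge the cells containing few points into the most populated one. This covers block profiles and separable profiles.

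Let $\mathcal M_n(\alpha,m)$ be the set of symmetric matrices $S$ of rank at most $m$ such that $\lambda_1(S)=\|S\|=\alpha b_n$ and every unit vector $u$ in the range of $S$ has $\|u\|_\infty\le\sqrt{m/n}$. Theorem~\ref{thm:main} holds along every sequence of signals. Hence $\wh d_1$ is $\sqrt n$-consistent uniformly over $\mathcal M_n(\alpha,m)$ for a regular profile and any $\alpha>1$.

\begin{theorem}[Lower bound]\label{thm:lower}
Let $X$ be Gaussian with a regular profile $T$, and fix $0\le\alpha<\alpha'<1$. There is $m$ such that every estimator $\wt d$, which may depend on $T$, satisfies
\[
 \liminf_{n\to\infty}\ \sup_{S\in\mathcal M_n(\alpha,m)\cup\mathcal M_n(\alpha',m)}
 \PP_S\Big(|\wt d-\lambda_1(S)|\ge\frac{\alpha'-\alpha}2\,b_n\Big)>0 .
\]
The supremum may be restricted to signals with $\rank S\le\rank T$. If $T\succeq0$, it may further be restricted to $S\succeq0$.
\end{theorem}

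So knowing a regular profile does not lower the uniform threshold. The rate $n^{-1/2}$ cannot be improved either, because under the same noise the signals $S$ and $(1+n^{-1/2})S$ give laws at bounded Kullback--Leibler divergence.

\subsection{Fluctuations and Confidence Intervals}

We call $d_k$ \emph{isolated} if, for a fixed $\delta>0$, we have $d_k\ge b_n+\delta$ and $|d_k-d_l|\ge\delta$ for all $l\ne k$. For such a spike, put
\[
 p_k\deq u_k^{\circ2},\qquad M\deq\E X^{\circ3},\qquad
 \sigma_k^2\deq2\,p_k^\top T(I-d_k^{-2}T)^{-1}p_k .
\]
With $\wh h_k\deq\wh x_k^{\circ2}$, define the bias corrected estimator and the variance estimator
\[
 \wh d_k^{\,\mathrm{bc}}\deq\wh d_k+\wh d_k^{\,-2}\,\wh x_k^\top Y^{\circ3}\wh x_k,\qquad
 \wh\sigma_k^2\deq2\,\wh h_k^\top Y^{\circ2}\wh h_k-2\,\wh d_k^{\,-2}\|Y^{\circ2}\wh h_k\|^2 .
\]

\begin{theorem}[Asymptotic normality]\label{thm:clt}
Let Assumption~\ref{asm} hold with $\mu_n=o(n^{-1/4})$. Let $d_k$ be isolated and $\sigma_k^2\ge c/n$; the latter is automatic if all $t_{ij}\ge c/n$. Then
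\[
 \frac{\wh d_k-d_k+d_k^{-2}u_k^\top Mu_k}{\sigma_k}\Rightarrow\mathcal N(0,1).
\]
If $q\ge8$, then also $\wh\sigma_k^2/\sigma_k^2\to1$ in probability and $(\wh d_k^{\,\mathrm{bc}}-d_k)/\wh\sigma_k\Rightarrow\mathcal N(0,1)$.
\end{theorem}

The shift $d_k^{-2}u_k^\top Mu_k$ is $O(n^{-1/2})$ and vanishes for symmetrically distributed noise. A third moment shift of this kind is known for the outliers of homogeneous Wigner matrices \citep{KY}.

\subsection{Coherent Signals and Heavy Tails}

Without \ref{A2}, the signal may contribute a constant to a few entries of $V(Y)$. If $S\succeq0$, these rows are visible on the diagonal of $Y$, and the contribution can be filtered out. Let $\cH\deq\{i:Y_{ii}>n^{-1/4}\}$. Write $A_\circ$ for the principal submatrix of $A$ indexed by $\cH^c$, and $y_i$ for the restriction of the $i$th row of $Y$ to $\cH^c$. Define $P_{-1}=0$, $P_0=I$ and $P_{\ell+1}=Y_\circ P_\ell-V(Y_\circ)P_{\ell-1}$. With $s_n\deq\sqrt{\log n}$, set
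\begin{equation}\label{eq:Lambda}
 \Lambda_{ii}\deq V(Y)_{ii}\quad(i\notin\cH),\qquad
 \Lambda_{ii}\deq\sum_{\ell\ge0}\frac{(-s_n)^\ell}{\ell!}\,y_i^\top P_\ell y_i\quad(i\in\cH).
\end{equation}

\begin{theorem}[No incoherence]\label{thm:coherent}
Assume \ref{A1}, \ref{A3} and $S\succeq0$, and define $\Lambda$ by \eqref{eq:Lambda}. Then $\cL_\kappa(\theta(Y,\Lambda))=\Op((\log n)^{-1/2})$ for every fixed $\kappa>0$.
\end{theorem}

If $\mu_n=o(n^{-1/8})$, then $\cH$ is empty with high probability, and this estimator coincides with $\wh d$.

\begin{remark}
One cannot drop both \ref{A2} and positivity. Let $X$ be Gaussian with $t_{ij}=1/n$, let $w=(0,\pm1,\dots,\pm1)^\top/\sqrt{n-1}$, and let $S=3(\mathbf e_1w^\top+w\mathbf e_1^\top)$, so that $d_1=3$. If the signs are independent and uniform, then $X+S$ is itself a noise matrix satisfying \ref{A1}, with $b_n\to1$. No estimator can have $\cL_1\to0$ under both descriptions.
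\end{remark}

Heavy-tailed noise can create large eigenvalues of its own. \citet{BCLQ} leave open whether their one sample approach extends to noise with large spikes. For our estimator, heavy tails are handled by clipping.

\begin{theorem}[Heavy tails]\label{thm:heavy}
Let Assumption~\ref{asm} hold with $q>2$ in place of $q>4$. Let $\tau_n\to0$ satisfy $\tau_n/(\mu_n^2+(\log n)^{-3})\to\infty$, and put $Y^{\mathrm c}_{ij}\deq(Y_{ij}\wedge\tau_n)\vee(-\tau_n)$. Then $\cL_\kappa(\theta(Y^{\mathrm c},V(Y^{\mathrm c})))=\op(1)$ for every fixed $\kappa>0$.
\end{theorem}

\subsection{Correlated Spiked Model}

Let $Y_a=X_a+\sum_kd_{ak}u_{a,k}u_{a,k}^\top$, $a=1,2$, be independent observations with possibly different profiles. Following \citet{BCLQ}, we consider the overlaps $R_{ij}\deq u_{1,i}^\top u_{2,j}$ for $i\le r_1$, $j\le r_2$, and the signal correlation
\[
 \rho_{\mathrm{sig}}\deq\frac{\sum_{i\le r_1,\,j\le r_2}d_{1i}d_{2j}R_{ij}^2}{(\sum_{i\le r_1}d_{1i}^2)^{1/2}(\sum_{j\le r_2}d_{2j}^2)^{1/2}} .
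\]
Apply Algorithm~\ref{alg} to each sample. Set $\wh R_{ij}\deq\wh x_{1,i}^\top\wh x_{2,j}$, and define $\wh\rho_{\mathrm{sig}}$ by substituting $\wh d_{ak}$ and $\wh R$ above.

\begin{theorem}[Overlaps]\label{thm:overlap}
Suppose that both samples satisfy Assumption~\ref{asm} and that $d_{a1},\dots,d_{ar_a}$ are isolated in sample $a$. Let $\eta_n$ be the larger of the two error scales. There are random diagonal sign matrices $\Xi_1,\Xi_2$ such that
\[
 \|\wh R-\Xi_1R\,\Xi_2\|+|\wh\rho_{\mathrm{sig}}-\rho_{\mathrm{sig}}|=\Op(\eta_n).
\]
\end{theorem}

\section{Rectangular Model}\label{sec:rect}

Let $Y=X+\sum_{k\le r}d_ku_kv_k^\top\in\R^{n_1\times n_2}$, with $n_1\asymp n_2$ and $n=n_1+n_2$. Here the $d_k$ are the singular values of the signal, and $\mu_n\deq\max_k(\|u_k\|_\infty\vee\|v_k\|_\infty)$. We keep $b_n=\sqrt{\|T\|}$, and apply Algorithm~\ref{alg} to the dilation
\[
 \mathcal Y\deq\begin{pmatrix}0&Y\\Y^\top&0\end{pmatrix}.
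\]
A rectangular profile is called regular if the condition above holds with separate partitions of the rows and the columns.

\begin{theorem}\label{thm:rect}
Suppose that the entries of $X$ are independent and centered, with $\E|\sqrt nX_{ij}|^q\le C$ for some $q>4$, and that \ref{A2} and \ref{A3} hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=9mm]
\item We have $\cL_\kappa(\wh d\,)=\Op(\eta_n)$ for every fixed $\kappa>0$. Theorems~\ref{thm:clt} and~\ref{thm:heavy} apply to $\mathcal Y$ under their respective hypotheses.
\item For two samples as in Theorem~\ref{thm:overlap}, split $\wh x_{a,k}$ into blocks $\wh x^{\,L}_{a,k}\in\R^{n_1}$ and $\wh x^{\,R}_{a,k}\in\R^{n_2}$. There are signs $\xi_{a,k}$ such that
\[
 2\langle\wh x^{\,L}_{1,i},\wh x^{\,L}_{2,j}\rangle=\xi_{1,i}\xi_{2,j}\,u_{1,i}^\top u_{2,j}+\Op(\eta_n),\qquad
 2\langle\wh x^{\,R}_{1,i},\wh x^{\,R}_{2,j}\rangle=\xi_{1,i}\xi_{2,j}\,v_{1,i}^\top v_{2,j}+\Op(\eta_n).
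\]
\item For Gaussian noise with a regular profile, the lower bound of Theorem~\ref{thm:lower} holds for the largest singular value, with the supremum over rectangular signals whose dilations lie in $\mathcal M_n(\alpha,m)\cup\mathcal M_n(\alpha',m)$.
\end{enumerate}
\end{theorem}

\section{Proof Strategy and Proofs of the Main Results}\label{sec:proofs}

\subsection{Auxiliary Lemmas}

Fix $\kappa>0$ and set $z_0\deq(b_n+\kappa)^{-1}$ and $\beta\deq b_n+\kappa/2$. Since $b_n\le C$, we have $z_0\beta\le1-c$. For $\ell\ge2$, $(T^\ell)_{ij}\le\|T\mathbf e_i\|\,\|T\|^{\ell-2}\|T\mathbf e_j\|$. Together with $t_{ij}\le C/n$, this gives
\begin{equation}\label{eq:powers}
 (T^\ell)_{ij}\le C\beta^{2\ell}/n\quad(\ell\ge1),\qquad \sum_j(T^\ell)_{ij}\le C\beta^{2\ell}\quad(\ell\ge0).
\end{equation}

We first truncate the noise. Let $L_n\deq(\log n)^{-3}$, and put
\[
 \cE^0_{ij}\deq\E X_{ij}\one\{|X_{ij}|\le L_n\},\qquad X^0_{ij}\deq X_{ij}\one\{|X_{ij}|\le L_n\}-\cE^0_{ij}.
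\]
For any $q>2$, Markov's inequality gives
\begin{equation}\label{eq:trunc}
 \PP(|X_{ij}|>L_n)+|\cE^0_{ij}|+|\E(X^0_{ij})^2-t_{ij}|\le Cn^{-q/2}L_n^{-q}.
\end{equation}
If $q>4$, the change of the third moments obeys the same bound, and this bound is $o(n^{-2})$. Hence $X=X^0+\cE^0$ with high probability. Passing from $X$ to $X^0$ changes $b_n$ by $o(n^{-1/2})$ and $M$ by $o(n^{-1})$ in norm. By \eqref{eq:powers} and a telescoping sum, it changes $\sigma_k^2$ by $o(n^{-2})$. None of this affects our statements.

Call a symmetric matrix $X$ \emph{truncated} if its entries on and above the diagonal are independent and centered, with $|X_{ij}|\le2L_n$ and $t_{ij}\le C/n$. Under \ref{A1}, we may and do assume that
\begin{equation}\label{eq:reduction}
 Y=S+X+\cE,\qquad X\text{ is truncated and satisfies \ref{A1}},\qquad \cE\text{ is deterministic with entries }o(n^{-2}).
\end{equation}
For any truncated $X$, put
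\[
 m_k\deq\max_{i,j}\E|X_{ij}|^k,\qquad \omega_n\deq n^{-1/2}+nm_3+(nm_6)^{1/2}.
\]
Then $m_k\le C_kL_n^{k-2}/n$ for $k\ge2$, so $\omega_n\to0$. Under \eqref{eq:reduction} we have $m_k\le Cn^{-k/2}$ for $k\le q$, and $m_6\le4L_n^2m_4=o(n^{-2})$. In that case $\omega_n=O(n^{-1/2})$.

The first lemma says that the noise alone produces no roots above the threshold.

\begin{lemma}[Positivity]\label{lem:pos}
Let $X$ be truncated. With high probability, $\|X\|\le C$ and $K_X(z)\succeq cI$ for all $z\in[0,z_0]$. Moreover, $\|X^{\circ2}-T\|=\op(1)$.
\end{lemma}

Next we construct an approximation of $K_X(z)^{-1}u$. Let $\cP_\ell$ be the set of sequences $\gamma=(\gamma_0,\dots,\gamma_\ell)$ of distinct indices. Put $X_\gamma=\prod_{s=1}^\ell X_{\gamma_{s-1}\gamma_s}$, and define $t_\gamma$ likewise. For a deterministic unit vector $u$, set
\[
 g_\ell(i)\deq\sum_{\gamma\in\cP_\ell:\,\gamma_0=i}X_\gamma\,u(\gamma_\ell),\qquad
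 g(z)\deq\sum_{\ell\ge0}z^\ell g_\ell,\qquad e(z)\deq K_X(z)g(z)-u .
\]
Note that $g_0=u$ and that $g$ is a polynomial in $z$.

\begin{lemma}[Walk expansion]\label{lem:walk}
Let $X$ be truncated. Uniformly in deterministic unit vectors $u,v$, with suprema over complex $|z|\le z_0$,
\begin{gather*}
 \E\sup\big(\|g(z)\|+\|g'(z)\|\big)\le C,\qquad
 \E\sup\big(\|e(z)\|+\|e'(z)\|\big)\le C\omega_n,\\
 \E\sup\big(|v^\top(g(z)-u)|+|v^\top g'(z)|\big)\le Cn^{-1/2}.
\end{gather*}
\end{lemma}

\begin{lemma}[Fluctuations]\label{lem:fluct}
Let $X$ be as in \eqref{eq:reduction}, let $\|u\|_\infty\le\mu_n=o(n^{-1/4})$, and let $z\in[c,z_0]$ be deterministic. Write $g=g(z)$, $p=u^{\circ2}$ and $h=(I-z^2T)^{-1}p$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=9mm]
\item $\|M(g-u)\|=\Op(n^{-1})$ and $g^\top e(z)=z^3u^\top Mu+\op(n^{-1/2})$.
\item If $\sigma^2\deq2p^\top Th\ge c/n$, then $(u^\top g-1)/(z\sigma)\Rightarrow\mathcal N(0,1)$.
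\item $\|g-u\|_4=\Op(n^{-1/4})$ and $\sup_{\|\varphi\|_\infty\le1}\E|\varphi^\top(g^{\circ2}-h)|\to0$.
\end{enumerate}
\end{lemma}

The last lemma is used for the lower bound. Its second moment estimate is essentially that of \citet{DK} for a Rademacher prior. We need contiguity in both directions, so we give a full proof.

\begin{lemma}[Contiguity]\label{lem:contig}
Let $X$ be Gaussian with profile $T$. Let $A$ be deterministic and symmetric, with $A_{ij}=0$ whenever $t_{ij}=0$. Put $J_{ij}=A_{ij}^2/t_{ij}$, with $0/0=0$, and assume that $J_{ij}\le C/n$ and $\|J\|\le1-c$. Let $\Xi$ be diagonal with independent uniform signs, independent of $X$. Then the laws of $X$ and $X+\Xi A\Xi$ are mutually contiguous.
\end{lemma}

\subsection{Proof of Proposition~\ref{prop:phase} and Theorem~\ref{thm:main}}

We prove a slightly more general statement. Let $X$ be truncated, let \ref{A3} hold, and let $Y=S+X+\cE$ with $\cE$ symmetric and possibly random. We claim that
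\begin{equation}\label{eq:general}
 \|\cE\|+\|\Lambda-V(X)\|=\Op(\epsilon_n),\ \ \epsilon_n\to0
 \quad\Longrightarrow\quad \cL_\kappa(\theta(Y,\Lambda))=\Op(\omega_n+\epsilon_n).
\end{equation}
By \eqref{eq:reduction}, this contains Proposition~\ref{prop:phase}.

Put $K_0(z)\deq I-z(X+\cE)+z^2\Lambda$. All suprema below are over $z\in[0,z_0]$. We have $\sup\|K_0-K_X\|=\Op(\epsilon_n)$. By Lemma~\ref{lem:pos}, $K_0(z)\succeq cI$ on $[0,z_0]$ with high probability, and we work on this event. For each column $u$ of $U$,
\[
 K_0^{-1}u-g=-K_0^{-1}\big(e+(K_0-K_X)g\big).
\]
With $F(z)\deq U^\top K_0(z)^{-1}U$, Lemma~\ref{lem:walk} therefore gives
\begin{equation}\label{eq:iso}
 \sup\|K_0(z)^{-1}u-g(z)\|+\sup\|F(z)-I_r\|=\Op(\omega_n+\epsilon_n).
\end{equation}
In particular, $\Delta\deq\sup\|F^{1/2}DF^{1/2}-D\|=\Op(\omega_n+\epsilon_n)$.

Let $\theta\ge b_n+\kappa$ and $z=1/\theta$. Then
\[
 \theta I-Y+\theta^{-1}\Lambda=K_0^{1/2}\big(\theta I-K_0^{-1/2}SK_0^{-1/2}\big)K_0^{1/2}.
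\]
By Sylvester's law of inertia, $\lambda_k(Y-\theta^{-1}\Lambda)\ge\theta$ holds if and only if $\lambda_k(K_0^{-1/2}SK_0^{-1/2})\ge\theta$. The last matrix has the same spectrum as $F^{1/2}DF^{1/2}\oplus0_{n-r}$. By Weyl's inequality, its $k$th eigenvalue is within $\Delta$ of $\lambda_k(S)$. Thus, among $\theta\ge b_n+\kappa$, the inequality defining $\theta_k$ holds for $\theta\le\lambda_k(S)-\Delta$ and fails for $\theta>\lambda_k(S)+\Delta$. Hence $\cL_\kappa\le\Delta$, which proves \eqref{eq:general}.

For Theorem~\ref{thm:main}, note that if $\|X\|\le C$ and $\|\cE\|\le1$, then
\begin{equation}\label{eq:V}
 |V(Y)_{ii}-V(X)_{ii}|\le(S^2)_{ii}+2|(XS)_{ii}|+C\|\cE\|.
\end{equation}
Here $(S^2)_{ii}\le C\mu_n^2$, and
\begin{equation}\label{eq:XS}
 \E\sum_i(XS)_{ii}^2=\sum_{i,j}t_{ij}S_{ij}^2\le C/n .
\end{equation}
So \eqref{eq:general} applies with $\Lambda=V(Y)$ and $\epsilon_n=\eta_n$. Finally, by the Cauchy--Schwarz inequality in each row,
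\[
 \|Y^{\circ2}-X^{\circ2}\|\le\max_i\sum_j|(S+\cE)_{ij}|\,|(2X+S+\cE)_{ij}|=\Op(\mu_n).
\]
Lemma~\ref{lem:pos} now gives $\|Y^{\circ2}-T\|=\op(1)$, and hence $\wh b-b_n=\op(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Fix a small $\epsilon>0$ and take $m$ and $\bar T$ from the definition of regularity. We have $\bar T=\Pi T\Pi$, where $\Pi$ projects onto the vectors that are constant on each class. Hence $\rank\bar T\le m\wedge\rank T$, and $\bar T\succeq0$ if $T\succeq0$. Also $c/n\le\bar t_{ij}\le C/n$. For $a\in\{\alpha,\alpha'\}$, put
\[
 A_a\deq a\,b_n\bar T/\|\bar T\| .
\]
By the Perron--Frobenius theorem, $\lambda_1(A_a)=\|A_a\|=ab_n$. A unit vector that is constant on each class has entries at most $\sqrt{m/n}$ in absolute value. So $\Xi A_a\Xi\in\mathcal M_n(a,m)$ for every diagonal sign matrix $\Xi$.

Since $|\bar t_{ij}^{\,2}/t_{ij}-t_{ij}|\le C|\bar t_{ij}-t_{ij}|$, the matrix $(\bar t_{ij}^{\,2}/t_{ij})$ is within $C\epsilon$ of $T$ in Frobenius norm. The matrix $J$ associated with $A_a$ in Lemma~\ref{lem:contig} therefore has entries $O(1/n)$, and
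\[
 \|J\|\le a^2\,\frac{\|T\|(\|T\|+C\epsilon)}{(\|T\|-\epsilon)^2}.
\]
As $\|T\|\ge c$ and $a<1$, this is bounded away from one for small $\epsilon$. By the lemma, the laws $Q_a$ of $X+\Xi A_a\Xi$, for $a=\alpha$ and $a=\alpha'$, are mutually contiguous. Suppose that the supremum in the theorem tends to zero along a subsequence. Along it, the event $\{\wt d<(\alpha+\alpha')b_n/2\}$ has probability tending to one under $Q_\alpha$ and to zero under $Q_{\alpha'}$. This is a contradiction. \qed

\subsection{Proof of Theorems~\ref{thm:clt} and~\ref{thm:overlap}}

Let $d_k$ be isolated. Take $\kappa=\delta/2$, $\Lambda=V(Y)$, $u=u_k$, $z=1/d_k$ and $\wh z=1/\wh d_k$. By Theorem~\ref{thm:main}, $\wh z-z=\Op(\eta_n)$, and $\wh z\le z_0$ with high probability. We abbreviate $g=g(z)$ and $e=e(z)$.

\medskip\noindent\emph{Step 1: the null vector.}
Let $x\ne0$ satisfy $K_Y(\wh z)x=0$, and put $y=U^\top x$. Since $K_Y(\wh z)=K_0(\wh z)-\wh zS$,
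\[
 x=\wh z\,K_0(\wh z)^{-1}UDy,\qquad(\wh d_kI-D)y=(F(\wh z)-I)Dy .
\]
In particular $y\ne0$, and we scale $x$ so that $\|y\|=1$ and $y_k\ge0$. The second equation, \eqref{eq:iso} and isolation give $y=\mathbf e_k+\Op(\eta_n)$. This bound is uniform over the null vectors, so the kernel is one dimensional with high probability. The first equation and the $k$th coordinate of the second now give
\begin{equation}\label{eq:expansion}
 \|x-g\|=\Op(\eta_n),\qquad \wh d_k-d_k=d_k\big(F_{kk}(\wh z)-1\big)+\Op(\eta_n^2).
\end{equation}
Next, $I-z^2V(X)=K_X-zK_X'$. Differentiating $K_Xg=u+e$ gives $K_X'g=e'-K_Xg'$. By Lemma~\ref{lem:walk},
\[
 g^\top(I-z^2V(X))g=g^\top(u+e)-zg^\top e'+z(u+e)^\top g'=1+\Op(n^{-1/2}).
\]
Therefore $x^\top(I-\wh z^{\,2}V(Y))x=1+\Op(\eta_n)$. For a suitable choice of the sign of $\wh x_k$, we conclude that
\begin{equation}\label{eq:vector}
 \|\wh x_k-g\|=\Op(\eta_n).
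\end{equation}

\medskip\noindent\emph{Step 2: overlaps.}
Let $g^{[1]}$ and $g^{[2]}$ be the vectors $g$ for $u_{1,i}$ and $u_{2,j}$ in the two samples. For deterministic $B$ with $\|B\|\le1$,
\[
 (g^{[1]})^\top Bg^{[2]}-u_{1,i}^\top Bu_{2,j}=(g^{[1]}-u_{1,i})^\top Bg^{[2]}+u_{1,i}^\top B(g^{[2]}-u_{2,j}).
\]
Both terms are $\Op(n^{-1/2})$ by Lemma~\ref{lem:walk}, applied conditionally on $X_2$ for the first. With the signs chosen as in \eqref{eq:vector},
\begin{equation}\label{eq:bilinear}
 \wh x_{1,i}^\top B\,\wh x_{2,j}=u_{1,i}^\top Bu_{2,j}+\Op(\eta_n).
\end{equation}
Taking $B=I$ proves the bound on $\wh R$. The correlation $\rho_{\mathrm{sig}}$ is unaffected by the signs, and is a Lipschitz function of $R$ and the spikes in the relevant range. This proves Theorem~\ref{thm:overlap}.

\medskip\noindent\emph{Step 3: normality.}
From now on $\mu_n=o(n^{-1/4})$, so $\eta_n=O(n^{-1/2})$. We have
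\[
 \E\sum_i(XS)_{ii}^4\le3m_4\sum_i\big((S^2)_{ii}\big)^2\le C\mu_n^2n^{-2}.
\]
Thus \eqref{eq:V} yields $\sup\|K_0-K_X\|=\op(n^{-1/2})$. Put $\Phi(\zeta)\deq u^\top g(\zeta)-g(\zeta)^\top e(\zeta)$. Using $K_X^{-1}u=g-K_X^{-1}e$ twice, we obtain on $[0,z_0]$ the identity
\[
 u^\top K_X^{-1}u=\Phi+e^\top K_X^{-1}e .
\]
By Lemmas~\ref{lem:pos} and~\ref{lem:walk}, the last term is $\Op(n^{-1})$ uniformly, and $\sup|\Phi'|=\Op(n^{-1/2})$. Hence $F_{kk}(\wh z)=\Phi(z)+\op(n^{-1/2})$. By \eqref{eq:expansion} and Lemma~\ref{lem:fluct}(a),
\[
 \wh d_k-d_k=z^{-1}(u^\top g-1)-z^2u^\top Mu+\op(n^{-1/2}).
\]
Lemma~\ref{lem:fluct}(b) gives the first claim of Theorem~\ref{thm:clt}.

\medskip\noindent\emph{Step 4: estimating the bias.}
Let $q\ge8$. By \citet[Theorem~2]{Lat}, an $n\times n$ matrix $Z$ with independent centered entries satisfies $\E\|Z\|\le C(n^2\max_{i,j}\E Z_{ij}^4)^{1/4}$. We apply this to triangular parts, using $m_8\le Cn^{-4}$ and $m_{12}\le16L_n^4m_8$. This gives $\|X^{\circ2}-T\|=\Op(n^{-1/2})$ and $\|X^{\circ3}-M\|=\op(n^{-1/2})$. The deterministic matrix $S+\cE$ has bounded Frobenius norm and entries $O(\mu_n^2)$, so
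\[
 \E\|Y^{\circ2}-X^{\circ2}\|_F^2\le C(n^{-1}+\mu_n^4),\qquad \E\|Y^{\circ3}-X^{\circ3}\|_F^2\le C(n^{-2}+\mu_n^8).
\]
Consequently,
\begin{equation}\label{eq:hadamard}
 \|Y^{\circ2}-T\|=\Op(n^{-1/2}),\qquad\|Y^{\circ3}-M\|=\op(n^{-1/2}).
\end{equation}
Since $\|M\|\le Cn^{-1/2}$, \eqref{eq:vector} and Lemma~\ref{lem:fluct}(a) give $\wh x_k^\top Y^{\circ3}\wh x_k=u^\top Mu+\op(n^{-1/2})$.

\medskip\noindent\emph{Step 5: estimating the variance.}
Let $p,h$ be as in Lemma~\ref{lem:fluct}, and write $\wh h=\wh h_k$. As $p=(I-z^2T)h$,
\[
 \sigma_k^2=2h^\top Th-2z^2\|Th\|^2 .
\]
By Lemma~\ref{lem:fluct}(c) and \eqref{eq:vector}, $\|\wh x_k-u\|_4=\Op(n^{-1/4})$. Hence $\|\wh h\|=\|\wh x_k\|_4^2=\Op(\mu_n)$. Also $\|\wh h\|_1+\|h\|_1=\Op(1)$, so $\|T\wh h\|+\|Th\|=\Op(n^{-1/2})$. By \eqref{eq:hadamard},
\[
 \wh\sigma_k^2=2\wh h^\top T\wh h-2z^2\|T\wh h\|^2+\op(n^{-1}).
\]
Put $\chi=\wh h-h$. We have $\|\wh h-g^{\circ2}\|_1=\op(1)$. The rows of $nT$ and the vector $nTp$ have bounded entries, so Lemma~\ref{lem:fluct}(c) gives
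\[
 \|T\chi\|_1=\op(1),\qquad p^\top T\chi=\op(n^{-1}).
\]
Since $\|T\chi\|_\infty=\Op(n^{-1})$, interpolation yields $\|T\chi\|=\op(n^{-1/2})$ and $\|T\chi\|_4=\op(n^{-3/4})$. The first bound gives $\|T\wh h\|^2-\|Th\|^2=\op(n^{-1})$. Next,
\[
 \|\wh h-p\|_{4/3}\le\|\wh x_k-u\|_4\,\|\wh x_k+u\|=\Op(n^{-1/4}),
\]
and $\|h-p\|_{4/3}\le Cn^{-1/4}$ by \eqref{eq:powers}. By H\"older's inequality,
\[
 \wh h^\top T\wh h-h^\top Th=2p^\top T\chi+(\wh h+h-2p)^\top T\chi=\op(n^{-1}).
\]
Thus $\wh\sigma_k^2-\sigma_k^2=\op(n^{-1})$, and Slutsky's lemma completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm:coherent}}

By \eqref{eq:general}, it suffices to show that $\|\Lambda-V(X)\|=\Op(1/s_n)$. Since $q>4$, we have $\max_i|X_{ii}|=\op(n^{-1/4})$. We condition on the diagonal of $X$ and move it into $\cE$, which changes $V(X)$ by $\op(n^{-1/2})$. So we may assume that $X$ has zero diagonal, that $\cE$ and $\cH$ are deterministic, and that $\|\cE\|\le n^{-1/4}/2$. All bounds below are uniform in such $\cE$.

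For $i\in\cH$ we have $S_{ii}\ge n^{-1/4}/2$, so $|\cH|\le Cn^{1/4}$. For $i\notin\cH$, positivity gives $(S^2)_{ii}\le\|S\|S_{ii}\le Cn^{-1/4}$. Applying \eqref{eq:V} and \eqref{eq:XS} to $Y$ and to $Y_\circ$, we get
\begin{equation}\label{eq:light}
 \max_{i\notin\cH}|\Lambda_{ii}-V(X)_{ii}|+\|V(Y_\circ)-V(X_\circ)\|=\Op(n^{-1/4}).
\end{equation}

It remains to treat $i\in\cH$. Let $x_i$ and $w_i$ be the restrictions to $\cH^c$ of the $i$th rows of $X$ and $S$, and put $a_i=x_i+w_i$. Then $\|y_i-a_i\|\le n^{-1/4}$, and $\max_i\|a_i\|\le C$ with high probability. Choose a constant $z_1\in(0,z_0]$ so small that, with high probability, $K_{Y_\circ}(z)$, $K_{X_\circ}(z)$ and $I-zS_\circ$ are within $1/2$ of $I$ for all complex $|z|\le z_1$. On this disc, $G(z)\deq K_{Y_\circ}(z)^{-1}=\sum_\ell z^\ell P_\ell$. By \eqref{eq:light}, uniformly on the disc,
\begin{equation}\label{eq:G}
 G=K_{X_\circ}^{-1}(I+zS_\circ G)+\Op(n^{-1/4}).
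\end{equation}

Let the columns of $N_i$ be an orthonormal basis of the span of $a_i$ and the range of $S_\circ$. There are at most $r+1$ of them, and $N_i$ is independent of $X_\circ$. Apply Lemma~\ref{lem:walk} to $X_\circ$, conditionally on $N_i$. On the event above, $\sup_{|z|\le z_1}\|N_i^\top K_{X_\circ}^{-1}N_i-I\|$ is then bounded by a random variable of mean at most $Cn^{-1/2}$. Its maximum over $i\in\cH$ is therefore $\Op(n^{-1/4})$. Multiply \eqref{eq:G} by $N_i^\top$ and $N_i$, use $S_\circ=N_i(N_i^\top S_\circ N_i)N_i^\top$, and solve for $N_i^\top GN_i$. This gives
\[
 \max_{i\in\cH}\ \sup_{|z|\le z_1}\big|y_i^\top G(z)y_i-a_i^\top(I-zS_\circ)^{-1}a_i\big|=\Op(n^{-1/4}).
\]
By Cauchy's estimate, the $\ell$th Taylor coefficients differ by at most $z_1^{-\ell}$ times this maximum. Hence
\[
 \max_{i\in\cH}\big|\Lambda_{ii}-a_i^\top\exp(-s_nS_\circ)a_i\big|=\Op\big(\exp(s_n/z_1)\,n^{-1/4}\big)=\op(1/s_n).
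\]

Write $S=BB^\top$. Let $B_i\in\R^r$ be the $i$th row of $B$, and let $\wt B$ consist of the rows in $\cH^c$. Then $S_\circ=\wt B\wt B^\top$ and $w_i=\wt BB_i$. So $w_i$ lies in the range of $S_\circ$, and
\[
 w_i^\top\exp(-s_nS_\circ)w_i\le\|B_i\|^2\sup_{t\ge0}\,t\exp(-s_nt)\le C/s_n .
\]
Let $\Pi$ project onto this range. Decomposing $a_i=(I-\Pi)x_i+(w_i+\Pi x_i)$, we obtain
\[
 \big|a_i^\top\exp(-s_nS_\circ)a_i-V(X)_{ii}\big|\le\frac C{s_n}+2\|\Pi x_i\|^2+\sum_{j\in\cH}X_{ij}^2 .
\]
The sum over $i\in\cH$ of the last two terms has mean at most $C|\cH|^2/n\le Cn^{-1/2}$. This finishes the proof. \qed

\subsection{Proof of Theorems~\ref{thm:heavy} and~\ref{thm:rect}}

For Theorem~\ref{thm:heavy}, let $X$ be the original noise. For large $n$ we have $|S_{ij}|+L_n\le\tau_n$. Therefore
\[
 Y^{\mathrm c}=S+X^0+\cE^0+\cE^1,\qquad \cE^1_{ij}\deq(Y^{\mathrm c}_{ij}-S_{ij})\one\{|X_{ij}|>L_n\},\qquad|\cE^1_{ij}|\le2\tau_n .
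\]
Since $q>2$, the right side of \eqref{eq:trunc} is at most $n^{-1-a}$ for some $a>0$. So $\|\cE^0\|\to0$, and the profiles of $X$ and $X^0$ differ by $o(1)$ in norm. Fix an integer $m>1/a$. The probability that some row of $\cE^1$ has at least $m$ nonzero entries is at most $n^{1-am}\to0$. Hence $\|\cE^1\|\le2m\tau_n$ with high probability. By \eqref{eq:V} and \eqref{eq:XS}, $\|V(Y^{\mathrm c})-V(X^0)\|=\op(1)$. The theorem follows from \eqref{eq:general}, applied to $X^0$.

For Theorem~\ref{thm:rect}, the dilation of $X$ satisfies \ref{A1}, since zero variances are allowed. Its profile is the dilation of $T$, which has norm $\|T\|$. The dilated signal has eigenvalues $\pm d_k$ and eigenvectors $(u_k^\top,\pm v_k^\top)^\top/\sqrt2$. This gives (a). Part (b) is \eqref{eq:bilinear}, with $B$ the projection onto either block of coordinates. For (c), repeat the proof of Theorem~\ref{thm:lower} with the dilations of $T$ and $\bar T$. Both vanish on the diagonal blocks, so Lemma~\ref{lem:contig} applies, and each $\Xi A_a\Xi$ is the dilation of a rectangular signal. \qed

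\appendix
\section{Proofs of Lemmas}\label{app}

\subsection{Proof of Lemma~\ref{lem:pos}}

We use the following known bound. Let $Z=Z_0+\sum_\alpha Z_\alpha$ be an $n\times n$ symmetric matrix, where $Z_0$ is deterministic and the $Z_\alpha$ are symmetric, independent and centered, with $\|Z_\alpha\|\le R$. Let $\varsigma^2=\|\E(Z-Z_0)^2\|$, and let $v^2$ be the norm of the covariance matrix of the entries of $Z$. For every deterministic $\Gamma\succ0$, with probability at least $1-2/n$,
\begin{align*}
 \lambda_1(Z)\le{}&\lambda_1\big(Z_0+\Gamma^{-1}+\E[(Z-Z_0)\Gamma(Z-Z_0)]\big)\\
 &+C\big\{(v\varsigma)^{1/2}(\log n)^{3/4}+R^{1/3}\varsigma^{2/3}(\log n)^{2/3}+R\log n\big\}.
\end{align*}
This combines three results: the comparison of $Z$ with a Gaussian matrix \citep[Theorem~2.6]{BV}, the comparison of the latter with its free model \citep{BBV}, and Lehner's formula for the edge of the free model \citep[Corollary~1.5]{Leh}. All three are restated in \citet[Sections~1.2 and~2.2]{BCSV}.

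For a truncated matrix we have $\varsigma\le C$, $v\le Cn^{-1/2}$ and $R\le CL_n$, so the second line is $o(1)$. Also $\E[X\diag(y)X]=\diag(Ty)$. Hence, for deterministic $a\in\R^n$ and $y\in(0,\infty)^n$, with high probability,
\begin{equation}\label{eq:lehner}
 \lambda_1(X+\diag(a))\le\max_i\{a_i+1/y_i+(Ty)_i\}+o(1).
\end{equation}
The same holds for bounded multiples of $X$, with the profile rescaled.

Taking $a=0$ and $y=\one$ for $\pm X$ gives $\|X\|\le C$, and so $\|V(X)\|\le C$. The matrices $\pm(X^{\circ2}-T)$ are truncated, with variances at most $CL_n^2/n$. Taking $y=L_n^{-1}\one$ for them gives $\|X^{\circ2}-T\|=\op(1)$. Each $V(X)_{ii}$ is a sum of independent variables bounded by $4L_n^2$, with total variance at most $CL_n^2$. Bernstein's inequality and a union bound give $\|V(X)-\diag(T\one)\|=\op(1)$.

Fix $z\in[0,z_0]$ and put $\phi=(I-z^2T)^{-1}\one$. By \eqref{eq:powers}, $1\le\phi_i\le C_0$. Apply \eqref{eq:lehner} to $zX$, with $a=-z^2T\one$, $y=\one+\epsilon\phi$ and $\epsilon=1/(2C_0^2)$. The $i$th term of the maximum is
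\[
 \frac1{1+\epsilon\phi_i}+\epsilon z^2(T\phi)_i\le1-\epsilon\big(\phi_i-z^2(T\phi)_i\big)+\epsilon^2\phi_i^2\le1-\frac\epsilon2 .
\]
Thus $K_X(z)\succeq(\epsilon/3)I$ with high probability. When $\|X\|\le C$, the map $K_X$ has a bounded Lipschitz constant on $[0,z_0]$. A grid with a bounded number of points therefore gives the claim for all $z$. \qed

\subsection{Proof of Lemma~\ref{lem:walk}}

Put $p=u^{\circ2}$. Products of entries over distinct sets of edges are orthogonal in $L^2$. The edge set of a path determines it up to reversal, and determines it completely if $\gamma_0$ is given. By \eqref{eq:powers},
\begin{equation}\label{eq:gl}
 \E\|g_\ell\|^2\le\one^\top T^\ell p\le C\beta^{2\ell},\qquad
 \E(v^\top g_\ell)^2\le2(v^{\circ2})^\top T^\ell p\le C\beta^{2\ell}/n\quad(\ell\ge1).
\end{equation}

To compute the residual, split the sum $(Xg_\ell)(i)=\sum_{\gamma\in\cP_\ell}X_{i\gamma_0}X_\gamma u(\gamma_\ell)$ according to the position of $i$ in $\gamma$. The terms with $i\notin\gamma$ give $g_{\ell+1}(i)$. The terms with $\gamma_1=i$ give $V(X)_{ii}g_{\ell-1}(i)-\mathsf f_{\ell+1}(i)$, and the remaining terms give $\mathsf c_{\ell+1}(i)$, where
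\[
 \mathsf f_{\ell+2}(i)\deq\sum_{\gamma\in\cP_\ell:\,\gamma_0=i}X_\gamma u(\gamma_\ell)\sum_{j\in\gamma}X_{ij}^2,\qquad
 \mathsf c_{\ell+1}(i)\deq\sum_{\substack{0\le s\le\ell\\ s\ne1}}\ \sum_{\gamma\in\cP_\ell:\,\gamma_s=i}X_{i\gamma_0}X_\gamma u(\gamma_\ell).
\]
Here $g_{-1}=\mathsf f_1=0$. Multiplying by $z^{\ell+1}$ and summing over $\ell\ge0$ gives the exact identity
\begin{equation}\label{eq:residual}
 e(z)=\sum_{\ell\ge1}z^\ell(\mathsf f_\ell-\mathsf c_\ell).
\end{equation}

A term of $\mathsf c_{\ell+1}(i)$ is a product over $\ell+1$ distinct edges. They form a cycle of length $s+1$ through $i$ (a loop if $s=0$) and a path of length $\ell-s$ from $i$. Each edge set occurs at most twice. Hence
\begin{equation}\label{eq:c}
 \E\|\mathsf c_{\ell+1}\|^2\le2\sum_i\sum_{s=0}^\ell(T^{s+1})_{ii}(T^{\ell-s}p)_i\le C(\ell+1)\beta^{2\ell}/n .
\end{equation}

Now consider $\mathsf f_{\ell+2}(i)$ with $\ell\ge2$. Write $\gamma=(i,\gamma')$, where $\gamma'$ has at least one edge and avoids $i$. The coefficient of $X_{\gamma'}u(\gamma_\ell)$ is $X_{i\gamma_1}\sum_{j\in\gamma}X_{ij}^2$. It depends only on row $i$, and by H\"older's inequality its second moment is at most $(\ell+1)^2m_6$. Conditioning on row $i$ and using orthogonality,
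\[
 \E\,\mathsf f_{\ell+2}(i)^2\le2(\ell+1)^2m_6\,\one^\top T^{\ell-1}p .
\]
The two remaining terms are $\mathsf f_2(i)=X_{ii}^2u(i)$ and $\mathsf f_3(i)=X_{ii}^2g_1(i)+\sum_{j\ne i}X_{ij}^3u(j)$. The mean of $\mathsf f_3(i)$ is $(Mu)_i-M_{ii}u(i)$, and its variance is at most $Cm_4/n+2m_6$. Put $\bar{\mathsf f}_3=\mathsf f_3-Mu$, and $\bar{\mathsf f}_\ell=\mathsf f_\ell$ for $\ell\ne3$. Then
\begin{equation}\label{eq:f}
 \E\|\bar{\mathsf f}_\ell\|^2\le C\ell^2\beta^{2\ell}(m_4+nm_6),\qquad\|Mu\|\le nm_3 .
\end{equation}
Recall that $m_4\le C/n$ and $z_0\beta\le1-c$. The lemma follows from \eqref{eq:gl}--\eqref{eq:f} by bounding each power series and its derivative term by term. \qed

\subsection{Proof of Lemma~\ref{lem:fluct}}

We expand moments as sums over tuples of walks, and group the tuples by \emph{shape}, that is, up to relabeling of the vertices. For fixed lengths there are boundedly many shapes. A vertex carrying $s$ factors of $u$ contributes to the sum over labels at most
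\begin{equation}\label{eq:marks}
 \sum_i|u(i)|^s\le n^{(2-s)_+/2}\mu_n^{(s-2)_+}.
\end{equation}
Consider a shape with $N$ vertices and four factors of $u$. If no vertex carries more than two factors, the product of these bounds is $n^{N-2}$. Otherwise it is $n^{N-3/2}\mu_n$ or $n^{N-1}\mu_n^2$. Since $\mu_n\ge n^{-1/2}$, in every case it is at most
\begin{equation}\label{eq:four}
 n^{N-1}\mu_n^2 .
\end{equation}

\medskip\noindent\emph{Proof of (a).}
Applying \eqref{eq:gl} to the rows of $M$ gives $\E\|M(g-u)\|^2\le C\|M\|_F^2/n\le Cn^{-2}$. By \eqref{eq:residual},
\[
 g^\top e=z^3g^\top Mu+g^\top\sum_{\ell}z^\ell\,\bar{\mathsf f}_\ell-\sum_{a\ge0,\,b\ge1}z^{a+b}g_a^\top\mathsf c_b .
\]
The first term is $z^3u^\top Mu+\Op(n^{-1})$. The second is $\op(n^{-1/2})$ by \eqref{eq:f}, because $m_4+nm_6=o(n^{-1})$.

For the third term, fix $a$ and $b$. The moment $\E(g_a^\top\mathsf c_b)^2$ is a sum over four walks with $2(a+b)$ steps in total, and no walk repeats an edge. In a nonzero term, every edge occurs between two and four times. So the expectation of the product of entries is $O(n^{-a-b})$, and the union of the walks has at most $a+b$ edges. Every component of the union contains a cycle or a loop, so $N\le a+b$. By \eqref{eq:four},
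\[
 \E(g_a^\top\mathsf c_b)^2\le C_{a,b}\,\mu_n^2/n=o(n^{-1}).
\]
Also $\sqrt n\,\E|g_a^\top\mathsf c_b|\le C\sqrt b\,\beta^{a+b}$ by \eqref{eq:gl} and \eqref{eq:c}. By dominated convergence, the third term is $\op(n^{-1/2})$.

\medskip\noindent\emph{Proof of (b).}
The variables $Z_\ell\deq\sqrt n\,u^\top g_\ell$, $\ell\ge1$, are centered and uncorrelated. For fixed $\ell$,
\[
 \E Z_\ell^2=2n\sum_{\gamma\in\cP_\ell}p(\gamma_0)t_\gamma p(\gamma_\ell)=2n\,p^\top T^\ell p+o(1).
\]
Indeed, the sequences with $\gamma_0=\gamma_\ell$ contribute $O(\mu_n^2)$, and those with another coincidence contribute $O(1/n)$. We have
\[
 \sqrt n\,(u^\top g-1)/z=\sum_{\ell\ge1}z^{\ell-1}Z_\ell,\qquad n\sigma^2=\sum_{\ell\ge1}z^{2\ell-2}\,2n\,p^\top T^\ell p,
\]
and the tails of both series are uniformly small. So it suffices to show that any fixed number of the $Z_\ell$ converge jointly to centered Gaussians, along any subsequence on which their variances converge.

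Truncate the entries at $B/\sqrt n$ and recenter them. This changes each entry by at most $C/(B\sqrt n)$ in $L^2$. By telescoping and orthogonality, it changes $Z_\ell$ by at most $C_\ell/B$ in $L^2$. Letting $B\to\infty$ at the end, we may assume that $|X_{ij}|\le2B/\sqrt n$.

Expand $\E\prod_{j=1}^mZ_{\ell_j}$ as a sum over $m$ paths. In a nonzero term every edge, and hence every vertex, lies on at least two paths. Suppose that the vertex $x$ is an endpoint of $s_x$ paths and an interior vertex of $\iota_x$ paths. Then $\iota_x\ge(2-s_x)_+$ and $\sum_x\iota_x=\sum_j(\ell_j-1)$. By \eqref{eq:marks}, a shape contributes at most a constant times
\[
 \prod_xn^{\{(2-s_x)_+-\iota_x\}/2}\,\mu_n^{(s_x-2)_+}.
\]
This is $o(1)$ unless every vertex lies on exactly two paths. In that case both paths at a vertex use all edges at that vertex. So the paths form pairs with equal edge sets, and different pairs are vertex disjoint. The same bound shows that dropping the disjointness changes the sum over paired paths by $o(1)$. Therefore
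\[
 \E\prod_{j=1}^mZ_{\ell_j}=\sum_{\pi}\prod_{\{j,j'\}\in\pi}\E Z_{\ell_j}Z_{\ell_{j'}}+o(1),
\]
where $\pi$ runs over the pairings of $\{1,\dots,m\}$. This is Wick's formula, and (b) follows by the method of moments.

\medskip\noindent\emph{Proof of (c).}
Define $g^{(i)}$ as $g$, but using only the paths that avoid $i$. It is independent of row $i$ of $X$, and $g(i)-u(i)=z\sum_{j\ne i}X_{ij}g^{(i)}(j)$. A path of length $\ell$ has $\ell+1$ vertices, so orthogonality gives
\[
 \sum_i\E\|g-g^{(i)}\|^2=\sum_\ell(\ell+1)z^{2\ell}\,\E\|g_\ell\|^2\le C .
\]
Hence $\max_i\|g^{(i)}\|=\Op(1)$. For fixed $B$, conditioning on $g^{(i)}$ gives
\[
 \sum_i\E\big[(g(i)-u(i))^4\,\one\{\|g^{(i)}\|\le B\}\big]\le3nz^4m_4B^4\le CB^4/n .
\]
This proves the first claim.

For the second, \eqref{eq:gl} and \eqref{eq:powers} allow us to cut the series for $g$ and for $h=\sum_\ell z^{2\ell}T^\ell p$ at a fixed length, with an arbitrarily small error. It remains to study $W_{ab}\deq\sum_i\varphi_ig_a(i)g_b(i)$ for fixed $a,b$. Its mean is $0$ if $a\ne b$, and $\varphi^\top T^ap+O(1/n)$ if $a=b$. Its variance is a sum of covariances between two pairs of paths, where the paths of a pair have the same starting point. Such a covariance is $O(n^{-a-b})$. It vanishes unless the two pairs share an edge and every edge occurs at least twice. The union is then connected and has at most $a+b$ edges, so $N\le a+b+1$. By \eqref{eq:four}, $\operatorname{Var}W_{ab}\le C_{a,b}\,\mu_n^2\to0$, uniformly in $\varphi$. \qed

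\subsection{Proof of Lemma~\ref{lem:contig}}

Let $\xi$ be the standard Gaussian vector $(X_{ij}/\sqrt{t_{ij}})$, indexed by the pairs $i\le j$ with $t_{ij}>0$. For $s\in\{\pm1\}^n$, put $a(s)=(s_is_jA_{ij}/\sqrt{t_{ij}})$. The likelihood ratio is
\[
 Z(\xi)=\E_s\exp\big(\langle a(s),\xi\rangle-\|a(s)\|^2/2\big).
\]
For independent uniform $s,s'$, the variable $\langle a(s),a(s')\rangle$ has the law of $W\deq(s^\top Js+\Tr J)/2$. Gaussian integration gives
\[
 \E Z^2=\E\exp(W),\qquad\E\|\nabla Z\|^2=\E\,W\exp(W).
\]
Choose a constant $\nu>1$ with $\nu^2\|J\|\le1-c$, and let $\nu'$ be its conjugate exponent. Since $\Tr J\le C$, both quantities are bounded once $\E\exp(\nu s^\top Js/2)\le C$.

Fix a small $\epsilon>0$. Let $J_1$ and $J_2$ be the spectral parts of $J$ on $(\epsilon,\infty)$ and on $[-\epsilon,\epsilon]$, so that $J\preceq J_1+J_2$. As $\|J\|_F\le C$, at most $C/\epsilon^2$ eigenvalues lie outside $[-\epsilon,\epsilon]$. So $\rank J_1$ and $|\Tr J_2|$ are bounded. By H\"older's inequality, it suffices to bound $\E\exp(\nu^2s^\top J_1s/2)$ and $\E\exp(\nu\nu's^\top J_2s/2)$.

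For the first, let $\zeta$ be a standard Gaussian vector in $\R^n$. Using $\cosh x\le\exp(x^2/2)$,
\[
 \E\exp(\nu^2s^\top J_1s/2)=\E\exp(\nu\zeta^\top J_1^{1/2}s)\le\E\exp(\nu^2\zeta^\top J_1\zeta/2)=\det(I-\nu^2J_1)^{-1/2}\le C .
\]
For the second, the Hanson--Wright inequality \citep{RV} states that
\[
 \PP\big(|s^\top J_2s-\Tr J_2|>x\big)\le2\exp\big(-c_0\min\{x^2/\|J_2\|_F^2,\ x/\|J_2\|\}\big)
\]
with an absolute constant $c_0$. Since $\|J_2\|_F\le C$ and $\|J_2\|\le\epsilon$, the second expectation is bounded if $\epsilon<c_0/(\nu\nu')$.

The bound $\E Z^2\le C$ shows that the law of $X+\Xi A\Xi$ is contiguous to that of $X$. For the converse we use a convexity argument from \citet[Chapter~2]{Tal}. By the Paley--Zygmund and Markov inequalities, the set $\Omega=\{Z\ge1/2,\ \|\nabla\log Z\|\le C_1\}$ has Gaussian measure at least $c$, if $C_1$ is large. Since $\log Z$ is convex,
\[
 \log Z(\xi)\ge-\log2-C_1\operatorname{dist}(\xi,\Omega).
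\]
By Gaussian concentration, $\operatorname{dist}(\xi,\Omega)=\Op(1)$. So $1/Z=\Op(1)$ under the law of $X$. For any event $\mathcal A$ and any $t>0$, we have $\PP(\mathcal A)\le\PP(Z<t)+t^{-1}\E[Z\one_{\mathcal A}]$. This gives contiguity in the other direction. \qed

\end{document}
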